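# Exact deficiencies of homology 4-spheres and of knotted Mazur manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livingston showed that homology 4-spheres, and complements of a fixed contractible manifold in $S^4$, can have arbitrarily negative deficiency. We prove sharp aspherical versions of both theorems. The deficiencies of smooth aspherical homology 4-spheres are exactly the integers $\le -2$. A single Mazur manifold embeds in $S^4$ with aspherical complement of every deficiency $\le 0$. These examples disprove both directions of Livingston's conjecture comparing the two classes of groups. We also construct a topological homology 4-sphere with finite fundamental group of negative deficiency, answering a question of Hillman.

## 1. Introduction

The deficiency $\operatorname{def}G$ of a finitely presented group is the maximum, over its finite presentations, of the number of generators minus the number of relators. Its rank is the least number of generators. The deficiency of a space is that of its fundamental group. Homology spheres are integral homology spheres.

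**Previous results.** Every perfect group of deficiency $0$ is the group of a homology 4-sphere (Kervaire [Ke]). It is also the group of the complement of a compact contractible 4-manifold in $S^4$ (Lickorish [Lic]). Hausmann and Weinberger [HW] found superperfect groups that are not groups of homology 4-spheres. Hillman [H1] found a homology 4-sphere of deficiency $-1$.

Livingston [L1] then proved that deficiency is unbounded below for

1. smooth homology 4-spheres, and
2. complements of embeddings in $S^4$ of a fixed contractible $Z$ with $Z\times[0,1]\cong B^5$.

To my knowledge these are still the best results, and they are the ones reported in [H2, H3]. Livingston's groups are infinite and have torsion, and his method only bounds their deficiency from above. Aspherical homology 4-spheres were constructed by Ratcliffe and Tschantz [RT], who did not determine their deficiencies.

**New results.** The first two theorems sharpen (1) and (2).

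**Theorem A.** *An integer $d$ is the deficiency of a smooth aspherical homology 4-sphere if and only if $d\le-2$. For every $N\ge2$ there is such a manifold whose group has rank exactly $N$ and deficiency exactly $-N$.*

A Mazur manifold is a contractible 4-manifold built from one handle of each index $0,1,2$. Its product with an interval is $B^5$ [Maz].

**Theorem B.** *There is a Mazur manifold $Z$ and, for every $n\ge0$, a smooth embedding $Z\hookrightarrow S^4$ whose exterior $W_n$ is aspherical and has deficiency exactly $-n$. Every closed orientable topological 4-manifold with fundamental group $\pi_1W_n$ has Euler characteristic at least $2+2n$.*

The range in Theorem B is also optimal, since perfect groups have deficiency $\le0$.

Livingston conjectured that a group is the group of a homology 4-sphere if and only if it is the group of the complement of a contractible submanifold of $S^4$ [L1, §7].

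**Theorem C.** *Both implications of this conjecture are false.*

1. *For $n\ge1$, $\pi_1W_n$ is not the group of a homology 4-sphere.*
2. *The group of an aspherical homology 4-sphere is never the group of the complement of a smooth compact contractible submanifold of $S^4$.*

Hillman asked, in the topological category, whether every finite homology 4-sphere group has deficiency $0$ [H2, Chapter 14]. The answer is no.

**Theorem D.** *There is a finite group $\mathbb F_{11}^{\,9}\rtimes SL_2(\mathbb F_7)$ of negative deficiency that is the fundamental group of a topological homology 4-sphere.*

I do not know whether the manifold in Theorem D can be chosen smooth.

## 2. Preliminaries

We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^gx=gxg^{-1}$. For a group $G$, we put $\Lambda=\mathbb ZG$ and let $I$ be the augmentation ideal. The involution $g\mapsto g^{-1}$ turns dual modules into left modules. We use Whitehead's theorem that a union of two aspherical complexes along a $\pi_1$-injective aspherical subcomplex is aspherical.

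For a finite-dimensional representation $V$ of $G$ over a field, put $h^i=\dim H^i(G;V)$ and $e(V)=h^0-h^1+h^2$. If $X$ is a connected complex with group $G$, then $H^i(G;V)\to H^i(X;V)$ is bijective for $i\le1$ and injective for $i=2$. Applied to a presentation complex, this gives
$$e(V)\le(1-\operatorname{def}G)\dim V.\tag{2.1}$$

Theorems A and B both use knot surgery on a torus, as in [FS]. Let $K\subset S^3$ be a nontrivial knot whose group has a presentation $\langle\mu,y\mid r(\mu,y)\rangle$ with $\mu$ a meridian. Let $\Delta_K$ be its Alexander polynomial. Let $E_n$ be the exterior of the connected sum of $n$ copies of $K$, with longitude $\ell$. Put
$$B_n=S^1\times E_n,$$
and let $z$ denote the circle factor. Then
$$\pi_1B_n=\langle z,\mu,y_1,\dots,y_n\mid [z,\mu],\ [z,y_j],\ r(\mu,y_j)\rangle .\tag{2.2}$$

The manifold $B_n$ is aspherical, $\chi(B_n)=0$, and $H_1(B_n)$ has basis $z,\mu$. Its boundary is a 3-torus with basis $z,\mu,\ell$, and is $\pi_1$-injective if $n\ge1$. Also $B_0=T^2\times D^2$. Let $T\subset\partial B_n$ be the torus $z\times\mu$.

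**Lemma 2.1.** *Let $V$ be a module over $\mathbb Z[H_1(B_n)]$ on which $z=1$, $\mu-1$ is invertible, and $\Delta_K(\mu)=0$. Then $H_*(T;V)=H_*(\partial B_n;V)=0$. Moreover $H_1(B_n;V)\cong V^n\cong H_3(B_n;V)$, naturally in $V$.*

*Proof.* The circle $\mu$ is $V$-acyclic, and hence so are $T$ and $\partial B_n$.

By Lyndon's theorem on torsion-free one-relator groups and Whitehead's theorem, $E_n$ is homotopy equivalent to the complex of $\langle\mu,y_j\mid r(\mu,y_j)\rangle$. Relative to the circle $\mu$, its chain complex is $V^n\to V^n$ in degrees $2$ and $1$. The differential is the abelianized Fox derivative $\partial r/\partial y$, which is a unit times $\Delta_K(\mu)=0$. So $H_i(E_n;V)=V^n$ for $i=1,2$, and it vanishes otherwise. Now apply the Künneth formula. ∎

## 3. Proof of Theorem A

### 3.1. Deficiency and the augmentation ideal

**Lemma 3.1.** *Let $X$ be a smooth aspherical homology 4-sphere whose group $G$ has a presentation of deficiency $-f$. Then for some $s$ there is a surjection $\Lambda^{f+s}\to I\oplus\Lambda^s$.*

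*Proof.* Replace $X$ by a homotopy equivalent finite 4-complex with one 4-cell. Let $X'$ be the presentation complex, so $\chi(X')=1+f$. Choose a cellular map $X'\to X$ inducing the identity of $G$. Let $D_*$ be the mapping cone of $C_*(\widetilde X')\to C_*(\widetilde X)$.

This is a finite free complex in degrees $0,\dots,4$, with $D_4=\Lambda$ and Euler characteristic $1-f$. Since $\widetilde X$ is contractible, $H_i(D)=0$ for $i\le2$. Hence $F=\ker(D_3\to D_2)$ is a stably free direct summand of $D_3$, of rank $1-\chi(D)=f$.

The map $D_3^*\to D_4^*$ factors through $F^*$. Its image is that of $C^3(X;\Lambda)\to C^4(X;\Lambda)=\Lambda$. This image is $I$, because $H^4(X;\Lambda)\cong\mathbb Z$ by Poincaré duality. Thus $F^*$ maps onto $I$. ∎

**Corollary 3.2.** $\operatorname{def}G\le-2$.

*Proof.* Otherwise some endomorphism of $\Lambda^{1+s}$ has image $I\oplus\Lambda^s$. Since $G$ is infinite, $I$ spans a dense subspace of $\ell^2(G)$. So the induced operator on $\ell^2(G)^{1+s}$ has dense image. By additivity of von Neumann dimension [Lü], it is injective. Therefore $I$ is projective and $\operatorname{cd}G\le1$, which contradicts $H^4(G;\mathbb Z)\ne0$. ∎

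### 3.2. The manifolds

Let $M$ be the compact exterior of Ivanšić's link of five tori in $S^4$ [Iv]. Its interior is hyperbolic of finite volume, its boundary consists of five 3-tori, and $\chi(M)=2$.

For $i\in\mathbb Z/5$ put
$$u_i=[x_{i+2},x_{i+3}],\qquad v_i=[x_{i+1}^{-1},x_{i-1}^{-1}],$$
and name three relations:
$$R_i:\ [x_i,u_i]=1,\qquad R_i':\ [x_i,v_i]=1,\qquad C_i:\ [u_i,v_i]=1 .$$
Martelli [Mar, Theorem 1(5)] proved that
$$\pi_1M=\langle x_0,\dots,x_4\mid R_i,\ R_i'\ (i\in\mathbb Z/5)\rangle$$
and that $x_i,u_i,v_i$ is a basis of the $i$-th peripheral subgroup. The commutator convention is immaterial here, since inverting all generators exchanges the two conventions.

Consider the slopes
$$\gamma_0=x_0v_0^{-m},\qquad \gamma_i=x_iu_i^{-m}\quad(i=1,2,3,4).$$
We fix $m$ so large that the following two theorems apply to the filling of any set of cusps along these slopes.

* **The Gromov–Thurston $2\pi$ theorem** (see [An, §2.1] and [RT]). Attaching copies of $T^2\times D^2$ along slopes longer than $2\pi$ gives a manifold whose interior has a complete metric of nonpositive curvature. It is therefore aspherical.
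* **The filling theorem** [Os, Theorem 1.1]; see also [GM]. In a relatively hyperbolic group, kill normal subgroups of the peripheral subgroups that avoid a certain finite set of nontrivial elements. Then the peripheral quotients embed in the quotient group, which is hyperbolic relative to them.

Let $Y$ be $M$ with cusps $0,2,3,4$ filled, and let $X_0$ be $M$ with all cusps filled. Thus $X_0$ is one of the Ratcliffe–Tschantz manifolds. Both $Y$ and $X_0$ are aspherical, and $\partial Y$ is $\pi_1$-injective. The group $\Gamma=\pi_1X_0$ is relatively hyperbolic, and $P=\langle u_1,v_1\rangle\cong\mathbb Z^2$ is a peripheral subgroup.

For an integer $L$ and a knot $K$, both chosen in §3.4, put $X_n=Y\cup B_n$ with the gluing
$$\mu=u_1,\qquad z=v_1u_1^{-L},\qquad \ell=\gamma_1 .$$
For $n=0$ this recovers $X_0$. For $n\ge1$, $X_n$ is aspherical by Whitehead's theorem.

In $H_1(X_n)$ the commutators $u_i,v_i$ vanish. Hence the image of $H_1(B_n)$ vanishes, and so do all the $x_i$. Since $\chi(X_n)=2$, Poincaré duality shows that $X_n$ is a homology sphere. Put $G_n=\pi_1X_n$.

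### 3.3. A small presentation

**Lemma 3.3.** *The four relations $R_{i\pm1}$ and $R'_{i\pm2}$ imply $C_i$.*

*Proof.* Take $i=0$ and write $b,c,d,e$ for $x_1,x_2,x_3,x_4$. In the free group,
$$b^{-1}db=dv_2,\qquad e^{-1}ce=cv_3^{-1},\qquad {}^bc=u_4c,\qquad {}^ed=u_1^{-1}d .$$
By $R_2'$ and $R_3'$, $v_2$ commutes with $c$ and $v_3$ commutes with $d$. So for every $w$,
$$[c,wd]=[c,wb^{-1}db],\qquad [wc,d]=[we^{-1}ce,d].$$
It follows that ${}^b[c,wd]=[{}^bc,wd]$ when $w$ commutes with $b$. Likewise ${}^e[wc,d]=[wc,{}^ed]$ when $w$ commutes with $e$.

Use these identities first with $w=1$. Then use them with $w=u_4$ and $w=u_1^{-1}$, as $R_4$ and $R_1$ permit. We get
$${}^{eb}[c,d]={}^e[u_4c,d]=[{}^bc,{}^ed]={}^b[c,u_1^{-1}d]={}^{be}[c,d].$$
Hence $(eb)^{-1}be=v_0$ commutes with $[c,d]=u_0$. ∎

**Proposition 3.4.** *$G_n$ has a presentation with $n+2$ generators and $2n+4$ relators.*

*Proof.* By van Kampen's theorem, $G_n$ is generated by the $x_i$ and $y_j$, subject to the ten relations $R_i,R_i'$ and the following:

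1. $x_0=v_0^m$, $\ x_2=u_2^m$, $\ x_3=u_3^m$;
2. $x_4=u_4^m$, $\ x_1=\ell u_1^m$, $\ C_4$, $\ C_1$;
3. $r(\mu,y_j)=[z,y_j]=1$ for $1\le j\le n$.

Here $\mu$ and $z$ are the words above, and $\ell$ is a word in $\mu$ and the $y_j$. Including $C_4$ is harmless, because it holds in $\pi_1M$.

We derive all the $R_i,R_i'$ from (1)–(3).

* The relations (1) give $R_0',R_2,R_3$.
* The relations $x_4=u_4^m$ and $C_4$ give $R_4,R_4'$.
* The relations $C_1$ and (3) are those of (2.2), so they imply that $u_1,v_1,\ell$ commute. This gives $R_1,R_1'$.

Now apply Lemma 3.3 three times.

* $R_1,R_3,R_4',R_0'$ give $C_2$, and hence $R_2'$.
* $R_2,R_4,R_0',R_1'$ give $C_3$, and hence $R_3'$.
* $R_1,R_4,R_2',R_3'$ give $C_0$, and hence $R_0$.

Finally, (1) reads
$$x_0=[x_1^{-1},x_4^{-1}]^m,\qquad x_2=[x_4,x_0]^m,\qquad x_3=[x_0,x_1]^m .$$
These relations eliminate $x_0,x_2,x_3$. What remains are the generators $x_1,x_4,y_1,\dots,y_n$ and the relations (2) and (3). ∎

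### 3.4. The presentation is optimal

Livingston's estimate uses a finite quotient. We use an infinite twisted group algebra instead. It comes from the following Cohen–Lyndon theorem [Su, Theorem 2.5 and Example 1.2].

> There is a finite set $\mathcal F\subset P\setminus\{1\}$ with the following property. Let $P_0\lhd P$ avoid $\mathcal F$, and let $N$ be its normal closure in $\Gamma$. Then $N$ is the free product of the groups $tP_0t^{-1}$, where $t$ runs over some left transversal $\mathcal T$ of $PN$ in $\Gamma$.

Choose $L$ so that $i+Lj\ne0$ whenever $u_1^iv_1^j\in\mathcal F$. Then choose $a\equiv2\pmod 6$ so large that $k=a(a+1)/6$ exceeds all these numbers $|i+Lj|$. The subgroup
$$P_0=\langle z,\mu^k\rangle=\{u_1^iv_1^j: i+Lj\equiv0 \bmod k\}$$
avoids $\mathcal F$. Let $K$ be the $(a,a+1)$ torus knot. Its group is $\langle\mu,y\mid(\mu y)^a=y^{a+1}\rangle$, with $\mu$ a meridian.

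A ring $R$ is *stably finite* if every surjective endomorphism of every $R^s$ is injective. Complex group algebras are stably finite by Kaplansky's theorem [Mo]. So are their direct factors.

**Lemma 3.5.** *There are a stably finite ring $R$ and a homomorphism $\Gamma\to R^\times$ such that $H_1(\Gamma;R)\neq0$ and, in $R$, we have $z=1$, $\mu-1\in R^\times$ and $\Delta_K(\mu)=0$.*

*Proof.* Let $\zeta=e^{2\pi i/6}$. Define $\psi_0:P_0\to\mathbb C^\times$ by $z\mapsto1$ and $\mu^k\mapsto\zeta$. Using the free product decomposition, define $\psi:N\to\mathbb C^\times$ by $\psi(tht^{-1})=\psi_0(h)$ for $t\in\mathcal T$ and $h\in P_0$.

Every $g\in\Gamma$ lies in $NtP$ for some $t\in\mathcal T$, and $P$ is abelian. Hence $\psi(ghg^{-1})=\psi_0(h)$ for all $g\in\Gamma$ and $h\in P_0$. So $\psi$ is invariant under conjugation by $\Gamma$.

It follows that $\mu^k$ is central of order $6$ in $Q=\Gamma/\ker\psi$. Put
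$$R=\mathbb CQ/(\mu^k-\zeta).$$
This is a nonzero direct factor of $\mathbb CQ$, and $z=1$ in it.

The element $\mu^a-1$ divides $\mu^{2k}-1=\zeta^2-1$. The element $\mu^{a+1}-1$ divides $\mu^{3k}-1=-2$. So both are units of $R$, and so is $\mu-1$. Since $\mu^{a(a+1)}=1$, the identity
$$\Delta_K(\mu)(\mu^a-1)(\mu^{a+1}-1)=(\mu^{a(a+1)}-1)(\mu-1)$$
gives $\Delta_K(\mu)=0$.

As a $\Gamma$-module, $R$ is induced from the character $\psi$ of $N$. Shapiro's lemma gives $H_1(\Gamma;R)=H_1(N;\mathbb C_\psi)$.

If $\mathcal T$ had one element, then $N=P_0$ and $\Gamma=P$, which is impossible because $\Gamma$ is perfect. So $N=N_1*N_2$ with $\psi$ nontrivial on both factors. Both factors have $H_0(N_i;\mathbb C_\psi)=0$. The Mayer–Vietoris sequence then shows that $H_1(N;\mathbb C_\psi)$ maps onto $\mathbb C$. ∎

Abelianizing $\pi_1B_n$ gives a homomorphism $G_n\to\Gamma$, so $R$ is a coefficient system on $X_n$. Its homology groups are left $R$-modules. By Lemma 2.1 and Mayer–Vietoris,
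$$H_1(G_n;R)\cong A\oplus R^n,\qquad\text{where } A=H_1(Y;R).$$
The case $n=0$ shows that $A\ne0$.

Let $I$ be the augmentation ideal of $G_n$. Since $H_0(G_n;R)=0$, there is an exact sequence
$$0\to H_1(G_n;R)\to R\otimes_{\mathbb ZG_n}I\to R\to0 .$$
Thus $R\otimes I\cong R^{n+1}\oplus A$.

Suppose $G_n$ has a presentation of deficiency $-f$. Lemma 3.1 gives a surjection
$$R^{f+s}\to R^{n+1+s}\oplus A .$$
If $f\le n+1$, this produces a surjective endomorphism of $R^{n+1+s}$ with nonzero kernel. Hence $f\ge n+2$.

If $G_n$ is generated by $f$ elements, then so is $I$, and the same argument gives $f\ge n+2$. By Proposition 3.4, $G_n$ has rank $n+2$ and deficiency $-(n+2)$. Together with Corollary 3.2, this proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. An aspherical complex

Let $E$ be the trefoil exterior, with group $H=\langle\mu,y\mid\mu y\mu=y\mu y\rangle$. Define $\rho:H\to SL_2(\mathbb F_5)$ by
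$$\rho(\mu)=-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \rho(y)=-\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
The sixth powers of these matrices are elementary matrices generating $SL_2(\mathbb F_5)$, so $\rho$ is onto. The elements $\mu$ and $z=(\mu y)^3\mu^{-5}$ form a basis of $\pi_1\partial E$, and $\rho(z)=1$.

Since $SL_2(\mathbb F_5)$ is perfect, there is $c\in[H,H]$ with $\rho(c)=\rho(\mu)$. This element has infinite order, and $\langle c\rangle\cap\langle\mu\rangle=1$.

We now imitate the construction of Higman's group. Take four copies of $E$, with groups $H_j$ and elements $\mu_j,c_j$ for $j\in\mathbb Z/4$. Form their wedge, and attach four 2-cells along the words $c_j\mu_{j+1}^{-1}$. Call the result $\mathcal K$. It is homotopy equivalent to a presentation complex with eight generators and eight relators. The four copies of $\rho$ define a representation of $\pi_1\mathcal K$.

By the normal form theorem, $\mu_1$ and $c_2$ freely generate a free subgroup of $H_{12}=H_1*_{c_1=\mu_2}H_2$. The same holds for $\mu_3$ and $c_4$ in $H_{34}=H_3*_{c_3=\mu_4}H_4$.

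Up to homotopy, $\mathcal K$ is the union of aspherical complexes for $H_{12}$ and $H_{34}$ along a figure eight carrying these free subgroups. So $\mathcal K$ is aspherical, and $H_1$ embeds in $\pi_1\mathcal K$.

### 4.2. Realizing the complex as an exterior

This step adapts constructions in [Lic, L2]. Attaching a 2-handle to $E$ along $\mu$ gives a 3-ball $\beta\subset S^3$. Put $A=E\times[0,1]$. Then
$$D_1=\beta\times[0,1]=A\cup h$$
is a 4-ball, where $h$ is a 4-dimensional 2-handle attached along $\mu$. Let $O$ be the closure of $\partial D_1\setminus(E\times\{1\})$. It is a solid torus containing $h\cap\partial D_1$.

We construct 4-balls $D_1\subset D_2\subset D_3\subset D_4$ of the form $D_j=A_j\cup h$, with $A_1=A$ and $O\subset\partial D_j$. We require that $S_j=\partial D_j\setminus O$ lie in $A_j$, and that $\pi_1S_j\to\pi_1A_j$ be onto. This holds for $j=1$.

Suppose it holds for $j$. Then every conjugacy class of $\pi_1A_j$ is represented by a curve in $S_j$ that is unknotted in $\partial D_j=S^3$. To see this, take any embedded representative and change its self-crossings in the complement of $O$.

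Represent $c_j$ by such an unknot, with the zero framing. The ball $D_j$ together with this framed unknot is a standard 2-handle. Attach it to a new copy of $A$ exactly as $h$ is attached to $A$. The result is a 4-ball $D_{j+1}$, and $A_{j+1}$ is the union of $A_j$ and the new copy of $A$.

The space $S_{j+1}$ is the union, along a torus, of two pieces. One is $S_j$ minus a neighborhood of $c_j$, and the other is $\partial A$ minus a neighborhood of $\mu$. Their groups map onto $\pi_1A_j$ and $\pi_1A$ respectively. So the induction continues.

Now write $S^4=D_4\cup D'$, with $D'$ a 4-ball. Represent $c_4\mu_1^{-1}$ by an unknot $\alpha\subset S_4$. Let $h'$ be a tubular neighborhood of a standard disc in $D'$ bounded by $\alpha$. Put
$$W_0=A_4\cup h',\qquad Z=\overline{D'\setminus h'}\cup h .$$
Then $S^4=W_0\cup Z$ and $W_0\simeq\mathcal K$.

We have $\overline{D'\setminus h'}\cong S^1\times B^3$, and $h$, turned upside down, is a 2-handle attached to it. The attaching circle is the boundary of the cocore of $h$. Its linking number with $\alpha$ is the class of $\alpha$ in $H_1(A_4)=\mathbb Z\mu_1$, which is $\pm1$. Thus $Z$ is a Mazur manifold.

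### 4.3. Changing the embedding

Let $K$ be the $(2,5)$ torus knot. It is a two-bridge knot, so its group has a presentation as in §2.

Choose a thin collar $\partial E\times[0,\epsilon]$ in the first copy of $E$, so that its product with $[0,1]$ misses all the later gluing regions. This product is $S^1_z\times\nu$, where
$$\nu=S^1_\mu\times[0,\epsilon]\times[0,1].$$
It is a copy of $B_0$. Replace it by $B_n$, matching the classes $z,\mu,\ell$ on the boundary. This changes $W_0$ into a manifold $W_n$ with the same boundary.

We claim that $W_n\cup Z\cong S^4$. By the disc theorem, we may suppose that $D_1=\beta\times[0,1]$ lies in the standard way in a bicollar $S^3\times\mathbb R$ of the equator. Enlarge the solid torus $\overline{S^3\setminus E}$ so that it contains the collar in its interior, and parametrize it as $S^1_z\times D^2$. Then
$$S^1_z\times\nu\subset S^1_z\times(D^2\times[-1,2])\subset S^4 .$$
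Here $\nu$ is an unknotted solid torus in the 3-ball $D^2\times[-1,2]$, and $\mu$ is its zero-framed longitude.

The exterior of $\nu$ in this ball is a punctured solid torus in which $\mu$ bounds a disc. Gluing in $E_n$ therefore gives a punctured $S^3$, which is again a 3-ball. So the operation leaves $S^1\times B^3$ unchanged relative to its boundary. This proves the claim.

The piece $S^1_z\times\nu$ meets the rest of $W_0$ only in the face $\partial E\times\{\epsilon\}\times[0,1]$. Hence
$$W_n\simeq\mathcal K\cup_T B_n,$$
where $T$ is identified with the boundary of the first copy of $E$. This torus is $\pi_1$-injective on both sides, so $W_n$ is aspherical.

By (2.2), $G=\pi_1W_n$ is obtained from $\pi_1\mathcal K$ by adding $n$ generators and $2n$ relators. Thus $\operatorname{def}G\ge-n$.

### 4.4. The bounds

Let $V=\mathbb F_5^2$. The group $G$ acts on it through $\rho$ and the retraction $G\to\pi_1\mathcal K$ that abelianizes $\pi_1B_n$. The determinant makes $V$ self-dual, so homology and cohomology with these coefficients have equal dimensions.

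On $V$ we have $z=1$ and $(\mu+1)^2=0$. Also
$$\Delta_K(t)=1-t+t^2-t^3+t^4\equiv(1+t)^4\pmod5 .$$
So Lemma 2.1 applies. Since $\mathcal K$ is homotopy equivalent to a 2-complex, Mayer–Vietoris gives $h^3=2n$. As $\chi(W_n)=1$, we obtain
$$e(V)=2\chi(W_n)+h^3=2+2n .$$
By (2.1), $\operatorname{def}G\le-n$. Hence $\operatorname{def}G=-n$.

The last assertion follows by the method of [HW] with a standard isotropy argument (compare [Ko]). Let $X$ be a closed orientable 4-manifold with group $G$. Cup product gives a nondegenerate pairing on $H^2(X;V)$. The subspace $H^2(G;V)$ is isotropic, because $H^4(G;\mathbb F_5)=H^4(W_n;\mathbb F_5)=0$. So $\dim H^2(X;V)\ge2h^2$. Poincaré duality now gives
$$2\chi(X)=2h^0-2h^1+\dim H^2(X;V)\ge2e(V)=4+4n .\qquad∎$$

## 5. Proof of Theorem C

Part (1) follows from Theorem B, since a homology 4-sphere has Euler characteristic $2$.

For (2) we use $L^2$-Betti numbers $\beta_i$, as in [Ec]. Their standard properties are in [Lü]. Let $G$ be the group of an aspherical homology 4-sphere. It is infinite and torsion-free, and Poincaré duality gives
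$$\beta_2(G)-2\beta_1(G)=2 .$$

Suppose that $S^4=W\cup Z$, with $Z$ contractible and $\pi_1W=G$. After passing to a regular neighborhood, we may assume that $Z$ has codimension zero. Then $\chi(W)=1$ and $\partial W$ is connected.

By van Kampen's theorem, the image of $\pi_1\partial W$ normally generates $G$. It is therefore nontrivial, and hence infinite. So the induced $G$-cover of $\partial W$ has $\beta_0=0$. Duality and the exact sequence of the pair give
$$\beta_3(W)=\beta_1(W,\partial W)\le\beta_1(W)=\beta_1(G).$$
Also $\beta_2(W)\ge\beta_2(G)$ and $\beta_0(W)=\beta_4(W)=0$. Hence
$$1=\chi(W)\ge\beta_2(G)-2\beta_1(G)=2,$$
a contradiction. ∎

## 6. Proof of Theorem D

We double a thickened presentation complex and split off copies of $S^2\times S^2$. This strategy, and the use of minimal resolutions, come from [Sw, HK, AH]. The new point is that a shortage of one projective summand in $\pi_2$ of the complex can be made up, in the double, by a surplus of its dual.

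### 6.1. The group

The group $H=SL_2(\mathbb F_7)$ is perfect, has order $336$, and has deficiency zero [CaR]. Klein's 3-dimensional representation of $PSL_2(\mathbb F_7)$ has character field $\mathbb Q(\sqrt{-7})$. Since $-7$ is a square modulo $11$ and $11\nmid336$, it gives an absolutely simple $\mathbb F_{11}H$-module $U$. As in characteristic zero, $\bigwedge^2U\cong U^*\not\cong U$, and $S^2U$ is absolutely simple of dimension $6$.

Put $G=U^3\rtimes H$, which is perfect. Let $V$ be a simple $\mathbb F_pG$-module.

Suppose first that $p\ne11$. If $U^3$ acts nontrivially, then $H^*(G;V)=0$. If it acts trivially, then $H^*(G;V)=H^*(H;V)$. Applying (2.1) to $H$, we get $e(V)\le\dim V$ in both cases.

If $p=11$, then $U^3$ acts trivially and $H^i(G;V)=\operatorname{Hom}_H(H_i(U^3;\mathbb F_{11}),V)$. For $i=0,1,2$, these homology modules are $\mathbb F_{11}$, $U^3$ and $U^3\oplus\bigwedge^2(U^3)$. Moreover
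$$\textstyle\bigwedge^2(U^3)\cong(U^*)^6\oplus(S^2U)^3 .$$
Therefore, taking all primes together,
$$e(U^*)=6,\qquad e(U)=0,\qquad e(V)\le\dim V\ \text{ for every other simple }V.\tag{6.1}$$
By (2.1), $\operatorname{def}G\le-1$.

### 6.2. The second homotopy module

Take a presentation complex for $G$, with Euler characteristic $k+1\ge2$, and let $J$ be its second homotopy group. Then $\mathbb QJ\cong(\mathbb QG)^k\oplus\mathbb QI$. A subscript $p$ on a lattice will denote $p$-adic completion.

The completed chain complex of the universal cover is a direct sum of three complexes:

* the terms $P_2\to P_1\to P_0$ of the minimal projective resolution of $\mathbb Z_p$;
* a contractible complex;
* a projective module $Q_p$ in degree $2$.

Thus $Q_p$ is a summand of $J_p$. For simple $V$ we have $\operatorname{Hom}(P_i,V)=H^i(G;V)$. Comparing Euler characteristics gives
$$\dim\operatorname{Hom}(Q_p,V)=(k+1)\dim V-e(V).$$
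These numbers determine $Q_p$.

Write $\Lambda_{11}=A\oplus B$, where $B$ is the projective cover of $(U^*)^3$. Then $B^*$ is the projective cover of $U^3$. By (6.1), $J_p$ has a summand $\Lambda_p^k$ for $p\neq11$, and $J_{11}$ has a summand $\Lambda_{11}^{k-1}\oplus A\oplus B^*$.

We use two facts about $\mathbb ZG$-lattices [CuR, §31].

* If $F_p$ is a summand of $J_p$ for all $p$, then $J$ has a summand in the genus of $F$.
* (Roiter) If $F,F'$ lie in the same genus and $J''$ is faithful, then $F'\oplus J''\cong F\oplus J'$ for some lattice $J'$.

Take $F=\Lambda^{k-1}$. The complementary summand is rationally $\mathbb QG\oplus\mathbb QI$, so it is faithful. Hence $J\cong\Lambda^{k-1}\oplus J'$. By the Krull–Schmidt theorem, $J'_p$ has a summand $\Lambda_p$ for $p\ne11$, and
$$\mathbb QJ'\cong\mathbb QG\oplus\mathbb QI,\qquad J'_{11}\cong A\oplus B^*\oplus J_0\tag{6.2}$$
for some $\Lambda_{11}$-lattice $J_0$.

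### 6.3. One more hyperbolic plane

A quadratic form is a hermitian form $\lambda$ together with a refinement $\omega$, in Wall's sense, with values in $\Lambda/\{a-\bar a\}$. In particular,
$$\lambda(v,v)=\omega(v)+\overline{\omega(v)},\qquad \omega(v+w)=\omega(v)+\omega(w)+\lambda(v,w).$$
Call a quadratic form on $F\oplus F^*$ *metabolic* if $\lambda$ and $\omega$ vanish on $F^*$, and $\lambda$ pairs $F$ with $F^*$ by evaluation. Such a form is nonsingular. It is hyperbolic when $F$ is free.

**Lemma 6.1.** *Every metabolic quadratic form on $J'\oplus J'^*$ contains a hyperbolic plane over $\Lambda$.*

*Proof.* Let $\operatorname{Ann}_p(v)\subset\mathbb F_pG$ be the annihilator of $v$ modulo $p$. It suffices to find $v$ with $\omega(v)=0$ and $\operatorname{Ann}_p(v)=0$ for all primes $p$. Indeed, the elements $gv$ then form part of a $\mathbb Z$-basis. By nonsingularity there is $w$ with $\lambda(v,w)=1$. Subtracting a suitable $\Lambda$-multiple of $v$ from $w$ makes $\omega(w)=0$.

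We construct $v=x+s_0+s_1$, with $x\in J'$ and $s_0,s_1\in J'^*$.

*Step 1: the choice of $x$.* Let $\sigma=\sum_{g\in G}g$, and let $j_0$ generate $(J')^G\cong\mathbb Z$. Define $\varepsilon:J'\to\mathbb Z$ by $\sigma j=\varepsilon(j)j_0$.

For $p=2,3,7$, let $x_p$ generate a summand $\Lambda_p$ of $J'_p$. The module $B^*$ is a summand of $\Lambda_{11}$ with no invariants, so it embeds in $\mathbb Q_{11}I$. Comparing the two formulas in (6.2), we see that $B$ embeds in $J_0$. Let $x_{11}$ be the image of $1$ under the resulting embedding
$$\Lambda_{11}=A\oplus B\to A\oplus J_0\subset J'_{11},$$
which is the identity on $A$.

Since $\sigma\in A$, we have $\sigma x_p\not\equiv0\pmod p$ in all four cases. Rescale so that $\varepsilon(x_p)=1$. As $\varepsilon(j_0)=|G|$, the map $\varepsilon$ is onto. So there is $x\in J'$ with $\varepsilon(x)=1$, as close as we like to all four $x_p$.

If $x$ is close enough, an automorphism of $J'_p$ carries $x_p$ to $x$. To see this, choose a $\Lambda_p$-map $\theta:J'_p\to\Lambda_p$ with $\theta(x_p)=p^t$ for some $t$. If $x=x_p+p^{t+1}w$, then $j\mapsto j+p\,\theta(j)w$ is such an automorphism. We may therefore assume $x=x_p$ in each of these completions.

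*Step 2: the annihilators of $x$.* Since $\Lambda x$ is free, $\operatorname{Ann}_p(x)=0$ for almost all $p$. Put
$$x^\perp=\{s\in J'^*:\lambda(x,s)=0\}.$$
This is a pure sublattice of $J'^*$, and $\mathbb Qx^\perp\cong\mathbb QI$. We claim that for each $p$, $\operatorname{Ann}_p(x)$ embeds in an injective $\mathbb F_pG$-submodule $\mathcal E_p$ of $x^\perp/p$.

* For $p=2,3,7$ the annihilator is zero.
* For $p=11$ it meets $A/11$ trivially, so it embeds in the injective module $B/11$. Also $B=B^{**}$ is a summand of $x^\perp_{11}$.
* For $p\nmid|G|$ all modules are semisimple. The annihilator does not contain $\sigma$, since $\varepsilon(x)=1$. So it lies in $I/p\cong x^\perp/p$.

*Step 3: the choice of $s_0$.* Since $\operatorname{Ann}_2(x)=0$, the right ideal $\lambda(x,J'^*)$ contains an odd integer $2c+1$. Choose $s'\in J'^*$ with $\lambda(\cdot,s')=\lambda(\cdot,x)$ on $J'$. Then
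$$\omega(x+cs')=(2c+1)\,\omega(x).$$
Choose $s''\in J'^*$ such that $\lambda(x,s'')$ represents $-(2c+1)\omega(x)$. With $s_0=cs'+s''$, we have $\omega(x+s_0)=0$.

*Step 4: the choice of $s_1$.* Consider each of the finitely many primes with $\operatorname{Ann}_p(x)\neq0$. Since $\mathcal E_p$ is injective, the embedding in Step 2 has the form $a\mapsto ae_p$ for some $e_p\in\mathcal E_p$. For the same reason there is a retraction $\pi_p:J'^*/p\to\mathcal E_p$.

By the Chinese remainder theorem, choose $s_1\in x^\perp$ with $s_1\equiv e_p-\pi_p(s_0)\pmod p$ for all these primes.

Now $v=x+s_0+s_1$ has $\omega(v)=0$. Suppose $av\equiv0\pmod p$. Then $a\in\operatorname{Ann}_p(x)$. If this annihilator is nonzero, applying $\pi_p$ gives $ae_p=0$. In either case $a=0$. ∎

### 6.4. The manifold

Thicken the presentation complex to a spin 4-dimensional handlebody $W$ with handles of index at most $2$. Let $X$ be its double. Then $\pi_1X=G$ and $\chi(X)=2k+2$. Since $X$ is spin, intersections and self-intersections of framed spheres define a quadratic form on $\pi_2X$.

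The folding map $X\to W$ gives a splitting
$$\pi_2X=H_2(\widetilde W)\oplus H_2(\widetilde W,\partial\widetilde W)=J\oplus J^* .$$
The second summand is generated by the doubled cocores of the 2-handles. These are disjoint framed embedded spheres, so the form is metabolic.

The submodule $\Lambda^{k-1}\oplus(\Lambda^{k-1})^*$ is a sum of $k-1$ hyperbolic planes. Orthogonal projection away from it fixes $J'^*$, and changes elements of $J'$ only by elements of $(\Lambda^{k-1})^*$. So its orthogonal complement is a metabolic form on $J'\oplus J'^*$. By Lemma 6.1, $\pi_2X$ contains $k$ mutually orthogonal hyperbolic planes.

Finite groups are good in the sense of Freedman [FQ]. For a good fundamental group, $k$ orthogonal hyperbolic planes in $\pi_2X$ give a homeomorphism
$$X\cong X'\,\#\,k(S^2\times S^2)$$
by [PRT, Corollary 1.4]. The closed topological manifold $X'$ has the perfect fundamental group $G$ and Euler characteristic $2$. It is therefore a homology 4-sphere. ∎
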